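\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\her}{her}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hp}{\mathcal H_\pi}
\newcommand{\Hs}{\mathcal H_\pi^\infty}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathcal E}
\newcommand{\tG}{\widetilde G}
\newcommand{\tK}{\widetilde K}
\newcommand{\tR}{\widetilde R}
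\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Rad}{\mathrm{Rad}}

\title[Smooth lattice orbits of connected Lie groups]{Smooth lattice orbits of connected Lie groups and comparison of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the density theorem, with smooth generating vectors, for projective discrete series representations of arbitrary connected Lie groups and their torsion-free lattices. If the group is non-amenable, or if the cocycle has infinite order on the lattice, then strict density inequalities suffice. (For frames the lattice must be uniform.) In the remaining case an explicit distance from the critical density suffices, and for exponential solvable groups we determine the required distance exactly. Kleppner's condition, which is sufficient for nilpotent groups, is not sufficient for solvable ones. A main tool is a theorem that reduces the comparison of projections in $C^*$-algebras of finite nuclear dimension to traces and representations of bounded dimension.
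\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group with a lattice $\Gamma$. Let $(\pi,\Hp)$ be a \emph{$\sigma$-projective discrete series representation} of $G$, that is, an irreducible, square-integrable projective unitary representation with cocycle $\sigma$. Denote by $d_\pi$ its formal dimension and by $\Hs$ its space of smooth vectors. This paper asks when there is a vector $g\in\Hs$ whose orbit $\pi(\Gamma)g=(\pi(\gamma)g)_{\gamma\in\Gamma}$ is a \emph{frame},
\[
\sum_{\gamma\in\Gamma}|\langle f,\pi(\gamma)g\rangle|^2\asymp\|f\|^2,\qquad f\in\Hp,
\]
or a \emph{Riesz sequence},
\[
\Big\|\sum_{\gamma\in\Gamma}c_\gamma\pi(\gamma)g\Big\|^2\asymp\|c\|_{\ell^2}^2,\qquad c\in\ell^2(\Gamma).
\]
The answer is expressed in terms of the number
\[
\nu=\vol(G/\Gamma)\,d_\pi .
\]

\subsection{Background and context}
By the density theorem, a frame requires $\nu\le1$ and a Riesz sequence requires $\nu\ge1$, see \cite{Bek,RvV}. B\'edos, Enstad and van Velthoven proved the following converse for smooth vectors.

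\begin{theorem}[\cite{BEV}]\label{thm:BEV}
Let $G$ be simply connected and nilpotent, and let $(\Gamma,\sigma)$ satisfy Kleppner's condition, i.e., every nontrivial $\sigma$-regular conjugacy class is infinite. If $\nu<1$ (resp.\ $\nu>1$), then $\pi(\Gamma)g$ is a frame (resp.\ Riesz sequence) for some $g\in\Hs$.
\end{theorem}

Their proof uses that the twisted group $C^*$-algebra $C_r^*(\Gamma,\sigma)$ is simple and has strict comparison. Enstad and Vilalta \cite{EV} weakened Kleppner's condition to non-rationality of $\sigma$, which for nilpotent $\Gamma$ is equivalent to $\mathcal Z$-stability of $C_r^*(\Gamma,\sigma)$. The value $\nu=1$ is ruled out for nilpotent groups by the Balian--Low theorem of Enstad and van Velthoven \cite{EvV}.

For Gabor systems, where $G=\R^{2d}$, the problem is solved. Non-rational lattices were treated by Jakobsen and Luef \cite{JL}, and Enstad, Thiel and Vilalta \cite{ETV} gave a sufficient condition for rational ones. That $\nu<1$ is not always enough was shown by de Dios Pont, Liehr and Taylor \cite{DLT}, and the lattices with a Schwartz frame were classified in \cite{CKP,CP}. Liu, Ma, Pan and Zheng \cite{LMPZ} obtained the corresponding classification of rational lattices for locally compact abelian groups.

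The possibility of going beyond nilpotent groups, to groups of polynomial growth, is raised in \cite[Section 1.4]{BEV}. For general Lie groups the method meets a real obstacle. Already for solvable $G$, the algebra $C_r^*(\Gamma,\sigma)$ can fail to be $\mathcal Z$-stable although Kleppner's condition holds and there are no finite-dimensional representations (Example \ref{ex:sol}). For non-amenable groups, strict comparison is known in many cases where the amenable radical of $\Gamma$ is finite or central \cite{RTV,Oz,FHMS}. The amenable radicals that occur here need be neither.

\subsection{Main results}
Let $R$ be the amenable radical of $G$, and let $K$ be a maximal compact subgroup. Define
\[
q=\min\{\dim\rho:\rho\text{ is a unital representation of }C_r^*(\Gamma,\sigma)\}\in\N\cup\{\infty\}.
\]

\begin{theorem}\label{thm:main}
Let $\pi$ be a $\sigma$-projective discrete series representation of a connected Lie group $G$, and let $\Gamma\le G$ be a lattice such that $\Gamma\cap R$ is torsion-free. Suppose that $\nu\ne1$ and
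\begin{equation}\label{eq:gap}
q\,|1-\nu|\ge\tfrac12\dim(G/K).
\end{equation}
\begin{enumerate}[(i)]
\item If $\nu<1$ and $\Gamma$ is uniform, then $\pi(\Gamma)g$ is a frame for some $g\in\Hs$.
\item If $\nu>1$, then $\pi(\Gamma)g$ is a Riesz sequence for some $g\in\Hs$.
\end{enumerate}
If $G$ is non-amenable, or if $\sigma$ has infinite order in $H^2(\Gamma,\T)$, then $q=\infty$, so that \eqref{eq:gap} holds automatically.
\end{theorem}

Uniformity is necessary in (i) by Lemma \ref{lem:bessel}, and it is automatic for amenable $G$. The assumption on torsion cannot be dropped (Example \ref{ex:gabor}). In the settings of \cite{BEV,EV} the lattice is torsion-free and uniform, and $q=\infty$, so both results are special cases. The proof gives more: for amenable $G$ the generating vectors are dense (Theorem \ref{thm:amenable}), and for non-amenable $G$ it provides explicit frame and Riesz bounds (Theorem \ref{thm:nonamenable}).

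For exponential solvable groups, \eqref{eq:gap} can be sharpened to a necessary and sufficient condition. Here $\sigma$ determines a symplectic $2$-cocycle $\omega$ on the Lie algebra $\fr g$, unique up to $\Ad(G)$ (Proposition \ref{prop:structure}). Let $2r$ be the rank of the restriction of $\omega$ to the $\omega$-orthogonal complement of $[\fr g,\fr g]$.

\begin{theorem}\label{thm:exp}
Let $\pi$ be a $\sigma$-projective discrete series representation of an exponential solvable Lie group $G$, and let $\Gamma\le G$ be any lattice with $\nu\ne1$.
\begin{enumerate}[(i)]
\item There is a frame $\pi(\Gamma)g$ with $g\in\Hs$ if and only if $q(1-\nu)\ge r$.
\item There is a Riesz sequence $\pi(\Gamma)g$ with $g\in\Hs$ if and only if $q(\nu-1)\ge r$.
\end{enumerate}
\end{theorem}

For $G=\R^{2d}$ one has $r=d$, so the constant in \eqref{eq:gap} is optimal. Theorem \ref{thm:exp} also shows that Theorem \ref{thm:BEV} becomes false if ``nilpotent'' is replaced by ``solvable'' (Example \ref{ex:sol}).

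\subsection{Methods}
Following \cite{BEV}, we complete $\Hs$ to a finitely generated Hilbert $C^*$-module, given by a projection $p$, and compare $p$ with the unit. Matrix coefficients need not be integrable in our setting, so the module is constructed instead from a theorem of Green \cite{Gr}. The argument behind Atiyah's $L^2$-index theorem \cite{At} shows that $\tau(p)=\nu$ for \emph{every} tracial state $\tau$. For amenable groups we then use the following result.

\begin{theorem}\label{thm:comparison}
Let $A$ be a separable unital $C^*$-algebra of finite nuclear dimension, each nonzero quotient of which has a tracial state. Let $p_1,p_2\in A$ be projections with $\tau(p_1)<\tau(p_2)$ for all tracial states $\tau$. Then there is $N\in\N$ with the following property. If $x\in p_2Ap_1$ and $\rho(x)$ is injective on the range of $\rho(p_1)$ for every irreducible representation $\rho$ with $\dim\rho<N$, then $x$ is a limit of elements $y\in p_2Ap_1$ with $y^*y$ invertible in $p_1Ap_1$.
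\end{theorem}

No simplicity is assumed, and elementary subquotients are allowed. What remains is a problem about vector bundles over tori. For non-amenable groups we average over $R$ and then use Ozawa's decomposition of sums of proximal elements \cite{Oz}.

\subsection{Extensions}
Three cases are not decided here: the critical value $\nu=1$, lattices with torsion in $R$, and amenable non-exponential groups for which \eqref{eq:gap} fails. In the last case Theorem \ref{thm:comparison} reduces the question to representations of bounded dimension, but we have no numerical criterion.

\subsection{Outline}
Section \ref{sec:prelim} collects the representation theory and index theory that we use. The module is constructed in Section \ref{sec:module}, and Theorem \ref{thm:comparison} is proved in Section \ref{sec:comparison}. Section \ref{sec:structure} describes the restriction of $\pi$ to $R$. Theorems \ref{thm:main} and \ref{thm:exp} are proved in Sections \ref{sec:orbits} and \ref{sec:exp}. Section \ref{sec:examples} contains examples.

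\subsection*{Notation}
The tracial states of $A$ are denoted by $T(A)$, and they are extended to $M_k(A)$ by summing over the diagonal. For $b\in A^+$ we put $\her(b)=\overline{bAb}$.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $G$ is a unimodular Lie group with finitely many components, and $\pi$ is a $\sigma$-projective discrete series representation. This generality is needed for the application to $R$.

\subsection{Projective discrete series}
Let $\tG$ be the central extension of $G$ by $\T$ defined by $\sigma$, and let a tilde denote preimages of subgroups. We regard $\pi$ as a representation of the Lie group $\tG$ with $\pi(z)=z$ for $z\in\T$, and $\Hs$ is its space of smooth vectors. Elements of $G$ are lifted to $\tG$ without comment.

Let $L^2(G,\sigma)$ and $C_c(G,\sigma)$ consist of functions on $\tG$ with $\varphi(zx)=\bar z\varphi(x)$. Denote left and right translation on $L^2(G,\sigma)$ by $\lambda$ and $\mathcal R$. The operator $C_h\colon\Hp\to L^2(G,\sigma)$, $C_hf(x)=\langle f,\pi(x)h\rangle$, intertwines $\pi$ and $\lambda$, and
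\[
C_h^*C_h=d_\pi^{-1}\|h\|^2,\qquad C_h^*\varphi=\pi(\varphi)h:=\int_G\varphi(x)\pi(x)h\,dx .
\]
By the Dixmier--Malliavin theorem \cite{DM}, the vectors $\pi(\varphi)h$ with $\varphi\in C_c^\infty(G,\sigma)$ and $h\in\Hp$ span $\Hs$, and each test function is a finite sum of convolutions of test functions.

Let $B$ be the $C^*$-algebra generated by the operators $\mathcal R(\psi)$, $\psi\in C_c(G,\bar\sigma)$. It is a direct summand of $C_r^*(\tG)$.

\begin{lemma}\label{lem:green}
$C_hC_{h'}^*\in B$ for all $h,h'\in\Hp$.
\end{lemma}
\begin{proof}
The ranges of the $C_h$ span the $\bar\pi$-isotypic subspace $\Hp\otimes\overline{\Hp}$ of $\mathcal R$. The operator $C_hC_{h'}^*$ vanishes on its complement, and acts on it by a rank-one operator in the second factor. It therefore suffices to find an ideal of $B$ which $\bar\pi$ maps isomorphically onto the compact operators.

Since $\bar\pi(\psi)$ is Hilbert--Schmidt, $\bar\pi(B)$ is the algebra of compact operators. By Green's theorem \cite{Gr}, the kernel of a square-integrable irreducible representation of a connected group is an open point in the primitive ideal space of the reduced group $C^*$-algebra. This gives the ideal if $G$ is connected. In general, $\bar\pi$ restricts to a finite sum of such representations of the identity component. Their ideals generate in $B$ a finite direct sum of algebras of compact operators, one of which is the required ideal.
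\end{proof}

\subsection{Index theory}\label{sec:index}
We use the following three facts.
\begin{enumerate}[({I}1)]
\item The group $K_0(C_r^*(\tG))$ is generated by the indices of $\tG$-invariant elliptic operators on $G/K$. For connected $G$ the Dirac operators $D_W$ suffice, where $W$ is an irreducible representation of $\tK$ or of its spin cover. This is the Connes--Kasparov isomorphism, proved in \cite{CEN}.
\item Given such an operator $D$ and a neighbourhood $O$ of $\tK$, there is an invariant parametrix $Q$ for which $(1-QD)^2$ and $(1-DQ)^2$ are convolutions with matrices over $C_c^\infty(O)$. A lower semicontinuous trace $t$ on $C_r^*(\tG)$ that is finite on test functions takes the value $t((1-QD)^2)-t((1-DQ)^2)$ on the index of $D$, cf.\ \cite{At,CM}.
\item Let $G$ be connected, let $\tilde{\fr g}=\tilde{\fr k}\oplus\fr m$ be a $\tK$-invariant decomposition, and put $\Theta(X,Y)=-[X,Y]_{\tilde{\fr k}}$ for $X,Y\in\fr m$. Up to a nonzero constant, the Plancherel trace of the index of $D_W$ is the top-degree part of
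\[
\hat A(\operatorname{ad}\Theta|_{\fr m})\wedge\Tr\exp\big(W(\Theta)/2\pi i\big)\in\Lambda\fr m^* .
\]
This is the $L^2$-index theorem of Connes and Moscovici \cite{CM}.
\end{enumerate}
By (I1) and (I2), two traces as in (I2) that agree on $C_c^\infty(O)$ for some $O$ agree on all projections.

\section{Hilbert C*-modules from discrete series representations}\label{sec:module}

Let $\Gamma\le G$ be a lattice with fundamental domain $\Sigma$, so that $G=\bigsqcup_\gamma\gamma\Sigma$. We take $\Sigma$ relatively compact if $\Gamma$ is uniform. The space $\ell^2(\Gamma,\sigma)$ is spanned by unit vectors $\delta_\gamma$, $\gamma\in\widetilde\Gamma$, with $\delta_{z\gamma}=z\delta_\gamma$. Let $A$ be the $C^*$-algebra generated by the unitaries $u_\gamma\delta_{\gamma'}=\delta_{\gamma'\gamma^{-1}}$. Then $A\cong C_r^*(\Gamma,\bar\sigma)$, and $q$ is the least dimension of a unital representation of $A$.

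The \emph{synthesis operator} of $g\in\Hp$ is given by $\D_g\delta_\gamma=\pi(\gamma)g$. We write $\langle f,g\rangle_\Gamma=\D_f^*\D_g$ when these operators are bounded. Note that
\begin{equation}\label{eq:shift}
\D_{\pi(\gamma)g}=\D_gu_\gamma^* .
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $f,g\in\Hs$.
\begin{enumerate}[(i)]
\item $\|\D_{\pi(\varphi)h}\|\le c\|\varphi\|_2\|h\|$ for $\varphi\in C_c(G,\sigma)$ and $h\in\Hp$, where $c$ depends on $\varphi$ only through a compact set containing its support. In particular, $\D_g$ is bounded and $x\mapsto\D_{\pi(x)g}$ is norm continuous on $\tG$.
\item $\langle f,g\rangle_\Gamma\in A$.
\item $d_\pi\int_\Sigma\D_{\pi(s)g}\D_{\pi(s)g}^*\,ds=\|g\|^2$ in the weak sense.
\item If $\Gamma$ is not uniform, then $\pi(\Gamma)g$ is not a frame.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\D_\varphi\delta_\gamma=\lambda(\gamma)\varphi$. The $\Gamma$-translates of a compact set have bounded overlap, so $\|\D_\varphi\|\le c\|\varphi\|_2$. As $\D_{\pi(\varphi)h}=C_h^*\D_\varphi$, this gives (i). Each $\D_\varphi^*\mathcal R(\psi)\D_{\varphi'}$ is a finite linear combination of the $u_\gamma$, so (ii) follows from Lemma \ref{lem:green}. Part (iii) restates $C_g^*C_g=d_\pi^{-1}\|g\|^2$.

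For (iv), let $Q$ be the support of $\varphi$. Then $\|\D_{\pi(\varphi)h}^*\pi(x)f\|$ is at most a constant times the $L^2$-norm of $C_hf$ on $x^{-1}\Gamma Q$. As $\Gamma x\to\infty$ in $\Gamma\backslash G$, this set leaves every compact set. Hence $\D_g^*\pi(x)f\to0$.
\end{proof}

\begin{proposition}\label{prop:module}
Let $\Gamma$ be uniform. There are a projection $p\in M_k(A)$ and an isometry $J\colon\Hp\to\ell^2(\Gamma,\sigma)^k$ with $JJ^*=p$ such that $g\mapsto x_g:=J\D_g$ maps $\Hs$ onto a dense subspace of $\E:=pA^k$. If $\Gamma$ is also torsion-free, then for all $\tau\in T(A)$ and $g\in\Hs$,
\begin{equation}\label{eq:trace}
\tau(p)=\nu,\qquad\frac1{\vol(G/\Gamma)}\int_\Sigma\tau\big(\langle\pi(s)g,\pi(s)g\rangle_\Gamma\big)\,ds=\|g\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Identify $L^2(G,\sigma)$ with $L^2(\Sigma)\otimes\ell^2(\Gamma,\sigma)$. Then $\mathcal R(\psi)$ has the $A$-valued kernel $\sum_{\gamma\in\Gamma}\psi(s^{-1}\gamma s')u_\gamma$, $s,s'\in\Sigma$, in which only finitely many $\gamma$ occur. Thus $B\subseteq\mathcal K(L^2(\Sigma))\otimes A$. Likewise the $\D_\varphi$ with $\varphi\in C_c^\infty(G,\sigma)$ form a dense subspace of the Hilbert module $L^2(\Sigma)\otimes A$.

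Choose $h$ so that $C_h$ is isometric. The projection $e_\pi=C_hC_h^*\in B$ is equivalent in $\mathcal K\otimes A$ to some $p\in M_k(A)$, say $v^*v=e_\pi$ and $vv^*=p$. Put $J=vC_h$. Then $J\D_{\pi(\varphi)h'}=vC_hC_{h'}^*\D_\varphi\in\E$, and the elements $v\D_\varphi$ obtained for $h'=h$ are dense.

For $\tau\in T(A)$, restrict $\Tr\otimes\tau$ to a trace $t_\tau$ on $B$. The kernels above are square-integrable. So for convolution products, and hence for all test functions,
\[
t_\tau(\mathcal R(\psi))=\int_\Sigma\sum_{\gamma\in\Gamma}\psi(s^{-1}\gamma s)\tau(u_\gamma)\,ds .
\]
If $\Gamma$ is torsion-free, the closed set $\{s^{-1}\gamma s:s\in\overline\Sigma,\ \gamma\ne e\}$ misses $K$. For $\psi$ supported near $\tK$, the integral is therefore independent of $\tau$. By Section \ref{sec:index}, so is $t_\tau(e_\pi)=\tau(p)$. Finally, Lemma \ref{lem:bessel}(iii) gives
\[
d_\pi\int_\Sigma\tau\big(\langle\pi(s)g,\pi(s)g\rangle_\Gamma\big)\,ds=\|g\|^2\tau(p).
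\]
For the canonical trace the integrand is $\|g\|^2$. This proves \eqref{eq:trace}.
\end{proof}

The system $\pi(\Gamma)g$ is a frame exactly when $x_gx_g^*$ is invertible in $pM_k(A)p$. It is a Riesz sequence exactly when $x_g^*x_g$ is invertible in $A$. Both conditions are open in $\E$, so it suffices to satisfy them with an arbitrary element of $\E$.

\section{Comparison of projections in C*-algebras}\label{sec:comparison}

In this section $A$ is as in Theorem \ref{thm:comparison}, with nuclear dimension at most $m$.

\subsection{Comparison of positive elements}
We write $a\precsim b$ for Cuntz subequivalence and $d_\tau(a)=\lim_n\tau(a^{1/n})$. We write $a<_sb$ if $a\otimes1_{k+1}\precsim b\otimes1_k$ for some $k$. Recall that if $a\precsim b$ and $\eps>0$, then $(a-\eps)_+\precsim(b-\delta)_+$ for some $\delta>0$, and $(a-\eps)_+=z^*z$ for some $z$ with $zz^*\in\her(b)$. Also, $0\le a\le b+\eps$ implies $(a-\eps)_+\precsim b$. We need two further facts.
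\begin{enumerate}[(C1)]
\item If $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $(a-\eps)_+<_sb$ for all $\eps>0$. Indeed, $b$ is full because all nonzero quotients have traces, and quasitraces on $A$ are traces by nuclearity, so the argument of \cite[Sections 3 and 4]{Ror} applies.
\item If $a<_sb_i$ for $i=0,\dots,m$, then $a\precsim b_0\oplus\dots\oplus b_m$. This is due to Robert \cite{Rob}.
\end{enumerate}
The next two lemmas are related to arguments of Robert and Tikuisis \cite[Section 3]{RT}.

\begin{lemma}\label{lem:small}
Put $L=(m+2)^3$. If $a,b\in A^+$ satisfy $d_\tau(a)\le\alpha$ and $d_\tau(b)>L\alpha$ for all $\tau\in T(A)$, then $a\precsim b$.
\end{lemma}
\begin{proof}
Fix $\eps>0$ and put $a_j=(a-j\eps)_+$. Suppose $b'\in A^+$ satisfies $d_\tau(b')>(m+2)\alpha$ for all $\tau$. We claim that there are orthogonal positive elements $c',b''\in\her(b')$ with
\[
a_3<_sc',\qquad d_\tau(b'')\ge d_\tau(b')-(m+1)(m+2)\alpha .
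\]
By (C1) and (C2), $a_1\otimes1_{m+2}\precsim b'\otimes1_{m+1}$. So there is $z\in M_{m+1,m+2}(A)$ with $z^*z=a_2\otimes1_{m+2}$ and $zz^*\in M_{m+1}(\her(b'))$. Put $c=\sum_{i,j}z_{ij}z_{ij}^*\in\her(b')$. Since $z_{ij}^*z_{ij}\le a_2$, we have $d_\tau(c)\le(m+1)(m+2)\alpha$. Splitting $z$ into its rows gives $a_2\otimes1_{m+2}\precsim c\otimes1_{m+1}$. Hence $a_3<_sc':=(c-\delta)_+$ for some $\delta>0$. With $f=\min(c/\delta,1)$, the element $b''=(1-f)b'(1-f)$ is orthogonal to $c'$, and $b'\le2b''+2fb'f$. This proves the claim.

By the choice of $L$, the claim can be applied $m+1$ times, starting from $b$. We obtain orthogonal $c_0',\dots,c_m'\in\her(b)$ with $a_3<_sc_i'$. By (C2), $a_3\precsim b$.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $I\subseteq A$ be an ideal without irreducible representations of dimension less than $N$. For each positive contraction $a\in I$ and each $k\in\N$ there is a positive contraction $c\precsim a$ such that, for all $\tau\in T(A)$,
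\[
d_\tau(c)\le\frac{m+1}k,\qquad\tau(c)\ge\frac{\tau(a)}k-\frac{m+2}N .
\]
\end{lemma}
\begin{proof}
Let $\eps=1/(2N)$. By \cite[Propositions 2.5 and 3.4]{WZ}, there are finite-dimensional algebras $F_0,\dots,F_m$ with all matrix blocks of size at least $N$, contractive order zero maps $\phi_i\colon F_i\to I$, and positive contractions $a_i\in F_i$ with $\|a-\sum_i\phi_i(a_i)\|<\eps$.

In each block, list the eigenvalues of $a_i$ in decreasing order, keep those whose index is divisible by $k$, and replace the others by zero. Call the result $y_i$. In each block, the normalized rank of $y_i$ is at most $1/k$, and $\Tr y_i\ge k^{-1}\Tr a_i-1$. Both $\tau\circ\phi_i$ and $\lim_n\tau\circ\phi_i^{1/n}$ are traces on $F_i$ of norm at most one. Hence
\[
d_\tau(\phi_i(y_i))\le1/k,\qquad\tau(\phi_i(y_i))\ge\tau(\phi_i(a_i))/k-1/N .
\]
Since $\sum_i\phi_i(y_i)\le a+\eps$, we can take $c=(\sum_i\phi_i(y_i)-\eps)_+$.
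\end{proof}

\subsection{Reduction to representations of bounded dimension}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $\eps_0=\min_\tau\tau(p_2-p_1)>0$ and $\eta=\eps_0/(4L)$. Choose $k$ with $(m+1)/k\le\eta$, put $\theta=\eta/(4k)$, and choose $N$ with $(m+2)/N\le2\theta$. Let $I$ be the common kernel of the irreducible representations of dimension less than $N$. These are precisely the irreducible representations of $A/I$. So the elements $x$ in the theorem form the open set $\Omega$ on which $x^*x$ is invertible in $p_1Ap_1$ modulo $I$. Fix a nonempty open set $U\subseteq\Omega$. We must find $y\in U$ with $y^*y$ invertible.

Let $\mu_\tau^x$ be the spectral measure of $|x|\in p_1Ap_1$ with respect to $\tau$, and put $\kappa(x)=\sup_\tau\mu_\tau^x(\{0\})$. The spectral measure of $|x^*|\in p_2Ap_2$ has mass at least $\eps_0$ at $0$. The function $\tau\mapsto\mu_\tau^x([0,s])$ is upper semicontinuous. Hence, by compactness,
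\begin{equation}\label{eq:dini}
\sup_\tau\mu_\tau^x([0,s])\to\kappa(x)\quad\text{as }s\to0 .
\end{equation}

\emph{Step 1: $\kappa_*:=\inf_U\kappa<3\eta$.} Suppose not. Choose $x\in U$ with $\kappa(x)<\kappa_*+\theta/2$, and $t>0$ such that the closed $t$-ball about $x$ lies in $U$. Choose $0<s<t\theta/2$, below the spectrum of $|x|$ modulo $I$, with $\mu_\tau^x([0,s])<\kappa_*+\theta/2$ for all $\tau$. Put
\[
a=(p_1-|x|/s)_+\in I,\qquad b=(p_2-|x^*|/s)_+ .
\]
Lemma \ref{lem:divide} gives $c\precsim a$ with $d_\tau(c)\le\eta$ and $\tau(c)\ge\tau(a)/k-2\theta$. Since $d_\tau(b)\ge\eps_0$, Lemma \ref{lem:small} gives $c\precsim b$. Choose $z_1,z_2$ with $z_i^*z_i=(c-\theta/2)_+$, $z_1z_1^*\in\her(a)$ and $z_2z_2^*\in\her(b)$. Then $z=z_2z_1^*\in\overline{bAa}$ is a contraction with $|z|=z_1z_1^*$, and $x'=x+tz\in U$.

Fix $\tau$ and work in the von Neumann algebra generated by its GNS representation. If $\mu_\tau^x(\{0\})\le\eta$, then $\mu_\tau^{x'}(\{0\})\le\eta+d_\tau(|z|)\le2\eta$.

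Otherwise $\tau(a)\ge\eta$, so $\tau(|z|)\ge3\theta/2$. The spectral projection $Q$ of $|z|$ for $(\theta/2,1]$ then has $\tau(Q)\ge\theta$. Let $P\le p_1$ and $P'\le p_2$ be the spectral projections of $|x|$ and $|x^*|$ for $[0,s]$. Then $z=P'zP$ and $xP=P'x$, so the kernel projection of $x'$ in $p_1$ lies under $P$. Also $Q\le P$, and $x'$ is injective on the range of $Q$ because $t\theta/2>s$. Thus $\mu_\tau^{x'}(\{0\})\le\tau(P)-\tau(Q)<\kappa_*-\theta/2$.

Together these cases give $\kappa(x')\le\max(2\eta,\kappa_*-\theta/2)<\kappa_*$, a contradiction.

\emph{Step 2.} By Step 1 and \eqref{eq:dini}, there are $x\in U$ and $s>0$ such that $\mu_\tau^x([0,3s])\le3\eta$ for all $\tau$ and the $2s$-ball about $x$ lies in $U$. Lemma \ref{lem:small} gives $(3sp_1-|x|)_+\precsim(sp_2-|x^*|)_+$. Choose $z$ with
\[
z^*z=(2sp_1-|x|)_+,\qquad zz^*\in\her\big((sp_2-|x^*|)_+\big).
\]
Let $x=v|x|$ be the polar decomposition and $x_0=v(|x|-s)_+\in p_2Ap_1$. Then $x_0^*z=0$. For small $t>0$, the element $y=x_0+tz$ lies in $U$, and $y^*y=(|x|-s)_+^2+t^2(2sp_1-|x|)_+$ is invertible in $p_1Ap_1$.
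\end{proof}

\section{Restriction to the amenable radical}\label{sec:structure}

From now on $G$ is connected and unimodular. The next result is close to Anh's classification of unimodular groups with discrete series \cite{Anh}. We derive the form that we need from Section \ref{sec:index}.

\begin{proposition}\label{prop:structure}
\begin{enumerate}[(i)]
\item The group $R$ has finitely many components, and $\pi|_R$ is a multiple of a projective discrete series representation $\pi_R$. If $G\ne R$, the multiplicity is infinite.
\item If $G$ is simply connected and solvable, then $\pi$ is its only irreducible $\sigma$-representation. The functionals $\ell\in\tilde{\fr g}^*$ that extend the differential of the identity character of $\T$ form a single coadjoint orbit, and for each of them $\omega=\ell([\cdot,\cdot])$ is nondegenerate on $\fr g$.
\end{enumerate}
\end{proposition}
\begin{proof}
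Let $\Rad$ and $\Nil$ be the solvable radical and the nilradical of $\tG$. Let $T$ be a maximal torus of $\Rad$. Then $C=T\cap\Nil$ is a central torus of $\tG$, on which $\pi$ is given by a character $\chi$. The abelian group $\Rad/\Nil$ is the product of the image of $T$ and a vector group. The preimage $U$ of this vector group is closed and normal in $\tG$, because $[\tG,\Rad]\subseteq\Nil$. Moreover $U/C$ is simply connected.

Choose a $T$-invariant Levi subalgebra $\fr s$. It commutes with $\fr t$. Let $\fr s=\fr k_{\fr s}\oplus\fr p$ be a Cartan decomposition. The centre of $\tG$ is compact, since $\pi$ is square-integrable, and linear semisimple groups have finite centre. So a finite index subgroup of the centre of the Levi subgroup lies in $C$. It follows that $\tG/\Rad$ has finite centre, that $\tR/U$ is compact, and that $\tilde{\fr k}=\fr t\oplus\fr k_{\fr s}$ is the Lie algebra of a maximal compact subgroup.

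Choose a $(\fr t\oplus\fr s)$-invariant decomposition $\fr u=\fr c\oplus\fr v$ and put $\fr m=\fr v\oplus\fr p$. In the notation of (I3), $\Theta(\fr v,\fr p)=0$ and $\Theta(\fr v,\fr v)\subseteq\fr c$. By Lemma \ref{lem:green}, the summand of $C_r^*(\tG)$ that belongs to $\bar\chi$ contains a projection with nonzero Plancherel trace. By (I1), the form in (I3) has a nonzero top-degree part for some $W$ on which $C$ acts by $\chi^{\pm1}$. Since $\fr c$ is central, this form is the product of $\exp(\pm d\chi(\Theta|_{\fr v})/2\pi i)$ and a form on $\fr p$. Hence $d\chi([\cdot,\cdot]_{\fr c})$ is nondegenerate on $\fr v$.

Let $\mathbb A\subseteq\fr u^*$ be the affine space of extensions of $-i\,d\chi$. We have shown that the Pfaffian of $\ell([\cdot,\cdot])$ on $\fr u/\fr c$ is nonzero at some $\ell\in\mathbb A$, whose $U$-orbit is then open. As $U$ is unimodular, this Pfaffian is an invariant polynomial on $\mathbb A$, so it is a nonzero constant. All orbits in $\mathbb A$ are therefore open. Thus $\mathbb A$ is a single orbit, and the stabilizers equal $C$ because $\mathbb A$ is simply connected.

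In Puk\'anszky's parametrization of the primitive ideals of a simply connected solvable group \cite{Pu1,Pu2}, a closed orbit with connected stabilizers accounts for exactly one primitive ideal, and the corresponding quotient contains the compact operators. Applied to the universal cover of $U$, this shows that the $\chi$-summand of $C^*(U)$ is an algebra of compact operators. In case (ii) we have $C=\T$ and $U=\tG$, so (ii) follows.

In general, $\pi|_U$ is a multiple of an irreducible representation. Hence $\pi$ is the tensor product of a projective extension of that representation and a projective representation of $\tG/U$. As $\tR/U$ is compact, $\pi|_{\tR}$ is a direct sum of irreducible representations. They are square-integrable, since $\lambda|_{\tR}$ is contained in a multiple of the regular representation. The connected group $\tG$ preserves each isotypic subspace, so there is only one.

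If the multiplicity is finite, there are $g_1,\dots,g_j$ with $\sum_i\int_R|\langle f,\pi(y)g_i\rangle|^2dy=\|f\|^2$ for all $f\in\Hp$. Replacing $f$ by $\pi(x)^{-1}f$ and integrating over $G/R$ shows that $G/R$ has finite volume. It is then compact, hence trivial.
\end{proof}

\section{Lattice orbits of connected Lie groups}\label{sec:orbits}

\subsection{Amenable groups}
Let $G$ be amenable and $\Gamma$ torsion-free. Then $\Gamma$ is uniform and virtually polycyclic, and its Hirsch length is $\dim(G/K)$. In particular, the first Betti number of every finite index subgroup is at most $\dim(G/K)$. Representations of $A$ correspond to $\bar\sigma$-projective representations of $\Gamma$.

Eckhardt and Wu \cite{EW} proved that twisted group $C^*$-algebras of virtually polycyclic groups have finite nuclear dimension. Every nonzero quotient of $A$ has a tracial state, namely a fixed point of the conjugation action of $\Gamma$ on its states. So Theorem \ref{thm:comparison} applies to $M_k(A)$ and the projections $p$ and $1\oplus0$, whose traces are $\nu$ and $1$.

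If $\rho$ is an irreducible representation of dimension $n$, then $\rho(p)$ has rank $n\nu$ by \eqref{eq:trace}. Thus $\rho(x)$ is an $n\nu\times n$ matrix for $x\in\E$. For $\nu\ne1$, Theorem \ref{thm:comparison} yields $N$ such that:
\begin{enumerate}
\item[$(*)$] If $x\in\E$ and $\rho(x)$ has maximal rank for all irreducible $\rho$ with $\dim\rho<N$, then $x$ is a limit of elements $x_g$, $g\in\Hs$, for which $\pi(\Gamma)g$ is a frame (if $\nu<1$) or a Riesz sequence (if $\nu>1$).
\end{enumerate}

\begin{lemma}\label{lem:families}
The irreducible representations of $A$ of dimension less than $N$ belong, up to equivalence, to finitely many families
\[
\rho_\chi=\Ind_{\Gamma'}^\Gamma(\rho'\otimes\chi),\qquad\chi\in\Hom(\Gamma',\T),
\]
where $\Gamma'$ has finite index and $\rho'$ is irreducible and finite-dimensional. If $\rho_{\chi_0}$ is irreducible, then the $\rho_\chi$ with $\chi$ near $\chi_0$ are irreducible and pairwise inequivalent.
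\end{lemma}
\begin{proof}
By Malcev's theorem, a solvable subgroup of $U(n)$ has an abelian subgroup whose index is bounded in terms of $n$. As $\Gamma$ is finitely generated, there is therefore a normal subgroup $\Gamma_1$ of finite index such that $\rho(\Gamma_1)$ is commutative whenever $\dim\rho<N$. An irreducible such $\rho$ is induced from the representation $\rho'$ of the stabilizer $\Gamma'$ of a joint eigenspace of $\Gamma_1$. This $\rho'$ defines a homomorphism from the finite group $\Gamma'/\Gamma_1$ to a projective unitary group. There are finitely many of these up to conjugacy, and two lifts with the same cocycle differ by a character.

By Mackey's formula, the space of intertwiners between $\rho_\chi$ and $\rho_{\chi'}$ is a direct sum over the double cosets of $\Gamma'$. The terms of the nontrivial double cosets vanish at $(\chi_0,\chi_0)$, and hence nearby. The remaining term is one-dimensional if $\chi=\chi'$. By taking determinants, it vanishes unless $(\chi/\chi')^{\dim\rho'}=1$.
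\end{proof}

\begin{theorem}\label{thm:amenable}
Let $G$ be amenable and $\Gamma$ torsion-free. Suppose that $\nu\ne1$ and that \eqref{eq:gap} holds. Then the vectors generating a frame (if $\nu<1$) or a Riesz sequence (if $\nu>1$) are dense in $\Hs$ for the norm $\|\D_g\|$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:families}, the irreducible representations of dimension less than $N$ are covered by countably many closed balls $Y$ with $\dim Y\le\dim(G/K)$. Each ball parametrizes pairwise inequivalent irreducible representations of some dimension $n\ge q$. By the Stone--Weierstrass theorem \cite[Section 11.1]{Dix}, $A\to C(Y,M_n)$ is surjective. Trivializing $p$ over $Y$, we get a surjective, hence open, map $\E\to C(Y,M_{n\nu,n})$.

The matrices of non-maximal rank have real codimension $2(n|1-\nu|+1)$, which exceeds $\dim Y$ by \eqref{eq:gap}. So the $x\in\E$ that have maximal rank on all of $Y$ form a dense open set. The result follows from Baire's theorem and $(*)$.
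\end{proof}

\subsection{Non-amenable groups}
Let $G\ne R$, and assume that $\Lambda=\Gamma\cap R$ is torsion-free. The group $S=G/R$ is semisimple, without centre and without compact factors. By the theorems of Auslander and Borel, $\Gamma/\Lambda$ is a Zariski dense lattice in $S$ and $\Lambda$ is a uniform lattice in $R$, see \cite[Chapters V and VIII]{Rag}. Let $A_\Lambda\subseteq A$ be generated by the $u_\gamma$ with $\gamma\in\Lambda$, and let $\Phi\colon A\to A_\Lambda$ be the canonical conditional expectation. Then $\Phi(\langle f,g\rangle_\Gamma)=\langle f,g\rangle_\Lambda$. We abbreviate $[f]=\langle f,f\rangle_\Lambda$.

\begin{lemma}\label{lem:flat}
For every compact $Q\subseteq G$ and $\eps>0$ there is a unit vector $h\in\Hs$ with $\|[\pi(s)h]-1\|<\eps$ for all $s\in Q$.
\end{lemma}
\begin{proof}
Decompose $\Hp$ into copies of $\pi_R$. Then $[f]$ is the sum of the corresponding expressions for the components of $f$. Hence Lemma \ref{lem:bessel}(i) and the second identity in \eqref{eq:trace}, applied to $(R,\Lambda,\pi_R)$, remain valid for $\pi|_R$.

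Fix a unit vector $g\in\Hs$ and a relatively compact fundamental domain $\Sigma_R$ for $\Lambda$ in $R$. For $s\in Q$ and $y\in R$, put $F_s(y)=[\pi(y)\pi(s)g]$. By \eqref{eq:shift}, $F_s(\gamma y)=u_\gamma F_s(y)u_\gamma^*$ for $\gamma\in\Lambda$, so $s\mapsto F_s$ is continuous for the supremum norm. The mean $a_s$ of $F_s$ over $\Sigma_R$ satisfies $\tau(a_s)=1$ for all $\tau\in T(A_\Lambda)$.

Let $(\Omega_i)$ be a F{\o}lner sequence of compact subsets of $R$, in the sense that $|\Omega_iQ'|/|\Omega_i|\to1$ for all nonempty compact $Q'\subseteq R$. The sets $\Lambda_i=\{\gamma\in\Lambda:\gamma\Sigma_R\cap\Omega_i\ne\emptyset\}$ form a right F{\o}lner sequence in $\Lambda$, and
\[
\frac1{|\Omega_i|}\int_{\Omega_i}F_s(y)\,dy=\frac1{|\Lambda_i|}\sum_{\gamma\in\Lambda_i}u_\gamma a_su_\gamma^*+o(1).
\]
The right side tends to $1$ in norm, since every weak$^*$ limit point of states averaged over $\Lambda_i$ is tracial. If $s_i\to s$ in $Q$, then $(s_i\Omega_is_i^{-1})$ is again a F{\o}lner sequence. It follows that $|\Omega_i|^{-1}\int_{\Omega_i}[\pi(sy)g]\,dy\to1$ uniformly in $s\in Q$. Passing to a Riemann sum, we find finitely many $y_j\in R$ and $\theta_j>0$ such that $\sum_j\theta_j[\pi(sy_j)g]$ is as close to $1$ as we wish, uniformly in $s\in Q$.

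Since the multiplicity is infinite, the commutant of $\pi(R)$ contains isometries $V_j$ with orthogonal ranges. The operators $\pi(s)V_j\pi(s)^*$ have the same properties. So $h_0=\sum_j\theta_j^{1/2}V_j\pi(y_j)g$ satisfies $[\pi(s)h_0]=\sum_j\theta_j[\pi(sy_j)g]$.

The vector $h_0$ is smooth for $\tR$, so it is a finite sum of vectors $\pi(\varphi)f$ with $\varphi\in C_c^\infty(R,\sigma)$. Replace each $f$ by a nearby element of $\Hs$. This gives $h\in\Hs$, and by Lemma \ref{lem:bessel}(i) for $\pi|_R$, the element $[\pi(s)h]$ is close to $[\pi(s)h_0]$ uniformly in $s\in Q$. The canonical trace shows that $\|h\|$ is close to $1$, so we may normalize $h$.
\end{proof}

The next lemma adapts a construction of Ozawa \cite{Oz} to the flag manifold $Z$ of $S$. Put $D=\dim Z>0$.

\begin{lemma}\label{lem:pingpong}
Let $F\subseteq\Gamma\setminus\Lambda$ and $I$ be finite sets. There are $t_i\in\Gamma$ and open sets $U_i^\pm\subseteq V_i^\pm\subseteq Z$, for $i\in I$, such that:
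\begin{enumerate}[(i)]
\item the $U_i^+$ are pairwise disjoint, so are the $U_i^-$, and $\gamma U_i^+\cap U_{i'}^+=\emptyset$ for all $\gamma\in F$ and $i,i'\in I$;
\item each point lies in at most $D$ of the $V_i^+$ and in at most $D$ of the $V_i^-$;
\item $t_i(Z\setminus V_i^-)\subseteq U_i^+$ and $t_i^{-1}(Z\setminus V_i^+)\subseteq U_i^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in Z$, let $Y(z)\ni z$ be the proper algebraic subset of flags not opposite to $z$. By Zariski density, $\Gamma$ contains an element $t$ whose image in $S$ is loxodromic \cite[Chapter 6]{BQ}. It has fixed points $z^\pm$ such that $t^{\pm n}\to z^\pm$ locally uniformly off $Y(z^\mp)$.

Choose $\gamma_i\in\Gamma$ successively and put $z_i^\pm=\gamma_iz^\pm$. We require the points $z_i^\pm$ to satisfy the conditions in (i). For each sign, we also require that $Y(z_i^\pm)$ contain no irreducible component of any intersection of earlier sets $Y(z_{i'}^\pm)$. Since $S$ acts faithfully and transitively on $Z$, these are finitely many nonempty Zariski open conditions on $\gamma_i$, so they can be met. Any $D+1$ of the $Y(z_i^+)$, or of the $Y(z_i^-)$, then have empty intersection. Take small neighbourhoods $U_i^\pm$ of $z_i^\pm$ and $V_i^\pm$ of $Y(z_i^\pm)$, and put $t_i=\gamma_it^n\gamma_i^{-1}$ with $n$ large.
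\end{proof}

\begin{theorem}\label{thm:nonamenable}
Let $G$ be non-amenable and $\Gamma\cap R$ torsion-free. If $\nu<1$ and $\Gamma$ is uniform (resp.\ if $\nu>1$), then there are frames (resp.\ Riesz sequences) $\pi(\Gamma)g$ with $g\in\Hs$ and with bounds arbitrarily close to $(1-\sqrt\nu)^2$ and $(1+\sqrt\nu)^2$.
\end{theorem}
\begin{proof}
Fix $\eps>0$. Choose a relatively compact $\Sigma_0\subseteq\Sigma$ of measure at least $(1-\eps)\vol(G/\Gamma)$, with $\Sigma_0=\Sigma$ if $\Gamma$ is uniform. Let $h$ be given by Lemma \ref{lem:flat} for $\overline{\Sigma_0}$. A Riemann sum over $\Sigma_0$ for the integral in Lemma \ref{lem:bessel}(iii) yields vectors $g_j=c_j^{1/2}\pi(s_j)h$, $1\le j\le l$, with
\[
(1-\eps)\nu\le\sum_jc_j\le\nu,\qquad\|[g_j]-c_j\|\le\eps c_j,\qquad\mathscr S:=\sum_j\D_{g_j}\D_{g_j}^*\le1+\eps .
\]
If $\Gamma$ is uniform, then also $\mathscr S\ge1-\eps$. Choose finite linear combinations $a_{jj'}$ of the $u_\gamma$ with $\sum_{j,j'}\|a_{jj'}-\langle g_j,g_{j'}\rangle_\Gamma\|<\eps$. Let $F$ be the set of $\gamma\notin\Lambda$ that occur in them. Apply Lemma \ref{lem:pingpong} with $I=I_1\sqcup\dots\sqcup I_l$, where $|I_j|=n$, and put
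\[
g=n^{-1/2}\sum_j\sum_{i\in I_j}\pi(t_i)^{-1}g_j\in\Hs,\qquad\text{so that}\qquad\D_g=n^{-1/2}\sum_j\D_{g_j}\sum_{i\in I_j}u_{t_i}.
\]

Fix $z_0\in Z$. For $U\subseteq Z$, let $P(U)$ be the projection onto the span of the $\delta_\gamma$ with $\gamma^{-1}z_0\in U$. Then $u_\gamma P(U)u_\gamma^*=P(\gamma U)$, and $P(U)$ commutes with $A_\Lambda$. Write
\[
u_{t_i}=P(U_i^+)u_{t_i}+u_{t_i}P(U_i^-)+e_i .
\]
Then $\|e_i\|\le1$, and $e_i=P(V_i^+)e_iP(V_i^-)$ by (iii). So $\|\sum_{i\in I_j}e_i\|\le D$ by (ii). Put
\[
T_j^+=n^{-1/2}\sum_{i\in I_j}P(U_i^+)u_{t_i},\qquad T_j^-=n^{-1/2}\sum_{i\in I_j}u_{t_i}P(U_i^-),\qquad T^\pm=\sum_j\D_{g_j}T_j^\pm .
\]
Then $\|\D_g-T^+-T^-\|\le n^{-1/2}D\sum_j\|\D_{g_j}\|$, which tends to $0$ as $n\to\infty$.

By (i)--(iii), the operators $(T_j^+)^*T_j^+=n^{-1}\sum_{i\in I_j}P(t_i^{-1}U_i^+)$ and $T_j^-(T_j^-)^*=n^{-1}\sum_{i\in I_j}P(t_iU_i^-)$ lie between $1-D/n$ and $1$. Moreover $T_j^-(T_{j'}^-)^*=0$ for $j\ne j'$. Hence
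\[
(1-D/n)\mathscr S\le T^-(T^-)^*\le\mathscr S .
\]
By (i), we also have
\[
\sum_{j,j'}(T_j^+)^*a_{jj'}T_{j'}^+=\frac1n\sum_j\sum_{i\in I_j}u_{t_i}^*P(U_i^+)\Phi(a_{jj})u_{t_i}.
\]
The left side is within $\eps$ of $(T^+)^*T^+$, and the right side is within $\eps(1+\nu)$ of $\sum_jc_j(T_j^+)^*T_j^+$.

Now take $\eps$ small and then $n$ large. Up to arbitrarily small errors, $T^+$ is $\sqrt\nu$ times an isometry, $\|T^-\|\le1$, and $(T^-)^*$ is an isometry if $\Gamma$ is uniform. Up to such errors, $\|\D_g\|\le1+\sqrt\nu$, the operator $\D_g$ is bounded below by $\sqrt\nu-1$, and in the uniform case $\D_g^*$ is bounded below by $1-\sqrt\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) follow from Theorems \ref{thm:amenable} and \ref{thm:nonamenable}. Suppose that $C_r^*(\Gamma,\sigma)$ has a representation $\rho$ of finite dimension $n$. Taking determinants shows that $\sigma^n$ is a coboundary on $\Gamma$. Moreover $\rho\otimes\bar\rho$ contains the trivial representation and is weakly contained in the regular one. So $\Gamma$, and hence $G$, is amenable.
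\end{proof}

\section{Lattice orbits of exponential groups}\label{sec:exp}

\subsection{Quasi-periodic matrix functions}
Let $L$ be a lattice in a real vector space $V$, and let $\Pi$ be an alternating form on $V$ of rank $2r$. For $\ell\in L$, let $v_\ell\in U(a)$ and $w_\ell\in U(n)$ be such that the operators $U_\ell M=v_\ell Mw_\ell^*$ on $M_{a,n}(\C)$ satisfy $U_\ell U_{\ell'}=e^{i\Pi(\ell,\ell')/2}U_{\ell+\ell'}$. Consider continuous functions $F\colon V\to M_{a,n}(\C)$ with
\begin{equation}\label{eq:quasi}
F(\xi+\ell)=e^{-i\Pi(\ell,\xi)/2}U_\ell F(\xi),\qquad\ell\in L .
\end{equation}
For the bundles that arise from Gabor systems, a result of the following type is obtained in \cite{LMPZ}. We give a direct proof, whose last step is a version of Bergman's theorem on logarithmic limit sets \cite{Ber}.

\begin{proposition}\label{prop:torus}
There is such a function $F$ with maximal rank at every point if and only if $|a-n|\ge r$.
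\end{proposition}
\begin{proof}
Both $v$ and $w$ are projective representations of $L$. By taking determinants, their commutators are $an$-th roots of unity. Thus $\Pi$ takes values in $2\pi\mathbb Q$ on $L$, and for $\ell\in L':=anL$ the matrices $v_\ell$ and $w_\ell$ commute with all of $v(L)$ and $w(L)$, respectively.

Take logarithms of $v_\ell$ and $w_\ell$ on a basis of $L'$ that contains a basis of $L'\cap\ker\Pi$. They extend to linear maps $X,Y$ from $V$ to commuting Hermitian matrices, with $v_\ell=e^{iX(\ell)}$ and $w_\ell=e^{iY(\ell)}$ on the basis. Replacing $F(\xi)$ by $e^{-iX(\xi)}F(\xi)e^{iY(\xi)}$, we may assume that $v_\ell$ and $w_\ell$ are identity matrices on the basis. Then $U_\ell$ is scalar for $\ell\in L'$, and $U_\ell=1$ for $\ell\in L'\cap\ker\Pi$.

\emph{Necessity.} Over the torus $V/L'$, the function $F$ is a morphism from the trivial bundle $\C^n$ to the sum of $a$ copies of a line bundle. The real Chern class of this line bundle is $x=\pm[\Pi]/2\pi$, and $x^j\ne0$ for $j\le r$. If $a\le n$, the kernel of $F$ has rank $n-a$ and total Chern class $(1+x)^{-a}$, so $n-a\ge r$. If $a>n$, the cokernel has total Chern class $(1+x)^a$, so $a-n\ge\min(a,r)$. Since $a-n<a$, this gives $a-n\ge r$.

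\emph{Sufficiency.} The matrices of non-maximal rank form a finite union of complex submanifolds of codimension at least $r+1$. Let $V_0=\ker\Pi$ and $s=\dim V_0$. If $s=0$, transversality finishes the proof, so let $s\ge1$.

Write $L=L_1\oplus L_0$ with $L_0=L\cap V_0$. Identify the span $V_1$ of $L_1$ with $\C^r$ in such a way that $\Pi(\xi,\xi')=2\operatorname{Im}\langle\xi,\xi'\rangle$. Choose a real linear map $T\colon V_1\to V_0$ that induces an injection $L_1\to V_0/L_0$. The $U_\ell$ with $\ell\in L_0$ commute. For $y\in V_0^*$ and a joint eigenvector $M$ with $U_\ell M=e^{iy(\ell)}M$, $\ell\in L_0$, define
\[
f_{y,M}(\xi,z)=e^{iy(z)}\sum_{\ell\in L_1}e^{-\langle\xi,\ell\rangle-|\ell|^2/2}\,e^{iy(T\ell)}\,U_\ell^{-1}M,\qquad(\xi,z)\in\C^r\times V_0^{\C}.
\]
This function is holomorphic. For any linear combination $f$ of such functions and any $\eta\in V_0$, the function
\begin{equation}\label{eq:slice}
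F(\xi+\zeta)=e^{-|\xi|^2/2}f(\xi,\zeta+T\xi+i\eta),\qquad\xi\in V_1,\ \zeta\in V_0,
\end{equation}
satisfies \eqref{eq:quasi}. Indeed, \eqref{eq:quasi} expresses invariance under an action of $L$, and for $f=f_{y,M}$ we have summed the $L_1$-orbit of the $L_0$-invariant function $e^{-|\xi|^2/2}e^{iy(\zeta+T\xi+i\eta)}M$.

For fixed $M$, the admissible $y$ form a coset of the dual lattice of $L_0$. By the choice of $T$, the characters $\ell\mapsto e^{iy(T\ell)}$ are then dense in $\widehat{L_1}$. If a linear functional annihilates all $f_{y,M}(\xi,z)$ at a given point, then an absolutely convergent Fourier series on $\widehat{L_1}$ vanishes. Its constant term shows that the functional annihilates $M$. So the values of the $f_{y,M}$ span $M_{a,n}(\C)$ at every point. The span of any subfamily does not depend on $z$. Hence finitely many of them span at each point of $O\times V_0^\C$, where $O$ is a bounded open neighbourhood of a compact fundamental domain $Q$ for $L_1$.

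By transversality, a generic combination $f$ of these has non-maximal rank only on an analytic set $\mathcal N$ of dimension at most $(r+s)-(r+1)=s-1$. Use coordinates $t_1,\dots,t_s$ on $V_0^\C/(L'\cap V_0)\cong(\C^\times)^s$. In these coordinates $f$ is a Laurent polynomial whose coefficients are holomorphic in $\xi$. So the closure $\overline{\mathcal N}$ of $\mathcal N$ in $O\times(\mathbb P^1)^s$ is analytic and has the same dimension.

By resolution of singularities \cite{BM}, $\overline{\mathcal N}$ is the image, under a proper map, of a manifold of dimension at most $s-1$ on which each $t_j$ is locally a Laurent monomial times a nowhere vanishing function. Finitely many such charts cover the part over $Q$. Hence, on the part of $\mathcal N$ over $Q$, the vector $(\log|t_j|)_j$ stays within bounded distance of a finite union of proper subspaces of $\R^s$. So some value $\eta$ of $\operatorname{Im}z$ is omitted there. For this $\eta$, the function \eqref{eq:slice} has maximal rank on $Q+V_0$, and therefore everywhere.
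\end{proof}

\subsection{Twisting by characters}
Let $G$ be exponential solvable. Its lattices are uniform and torsion-free. Put $V=\Hom(G,\R)=(\fr g/[\fr g,\fr g])^*$. By Proposition \ref{prop:structure}(ii), for each $\xi\in V$ there is a unitary $W_\xi$, unique up to a scalar, with $W_\xi\pi(x)W_\xi^*=e^{i\xi(x)}\pi(x)$. These unitaries form a projective representation of $V$. We normalize it to be strongly continuous with
\[
W_\xi W_\eta=e^{i\Pi(\xi,\eta)/2}W_{\xi+\eta}
\]
for an alternating form $\Pi$.

\begin{lemma}\label{lem:exp}
\begin{enumerate}[(i)]
\item The form $\Pi$ has rank $2r$, with $r$ as in Theorem \ref{thm:exp}.
\item For every lattice $\Gamma\le G$, the map $\Gamma/[\Gamma,\Gamma]\to G/[G,G]$ has finite kernel, and its image is a lattice.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\xi,\eta\in V$ be linearly independent and $H=\ker\xi\cap\ker\eta$. By Mackey's imprimitivity theorem, $\Pi(\xi,\eta)=0$ if and only if $\pi$ is induced from $H$. By the orbit method for exponential groups \cite[Chapter VI]{Bernat}, this holds if and only if $\tilde{\fr h}$ contains a polarization at a point of the orbit of $\pi$, that is, if and only if the ideal $\fr h$ is coisotropic for $\omega$. Define $X_\xi$ by $\omega(X_\xi,\cdot)=\xi$. The last condition then reads $\omega(X_\xi,X_\eta)=0$. Since $\xi\mapsto X_\xi$ maps $V$ isomorphically onto the orthogonal complement of $[\fr g,\fr g]$, the two forms have the same rank.

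(ii) Let $\Nil$ now denote the nilradical of $G$, in which $\Gamma\cap\Nil$ is a lattice \cite[Chapter III]{Rag}. The discrete group $[\Gamma,\Gamma]$ is cocompact in its Zariski closure $H\subseteq\Nil$, so it suffices to prove $H=[G,G]$.

The group $H$ contains $[\Nil,\Nil]$, and its image in $\Nil/[\Nil,\Nil]$ contains the range of $\Ad\gamma-1$ for every $\gamma\in\Gamma$. As $G$ is exponential, each nontrivial weight of $G$ on this space has nontrivial modulus, and so it is nontrivial on $\Gamma$. Hence $H$ contains the preimage $H_1$ of the sum of the generalized weight spaces with nontrivial weight. The group $G/H_1$ is nilpotent, and the image of $\Gamma$ is Zariski dense in it. So $H/H_1$ is its commutator subgroup.
\end{proof}

\subsection{The exact criterion}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By the density theorem and Theorem \ref{thm:amenable}, we may assume $q<\infty$. We must show that a smooth frame (if $\nu<1$) or Riesz sequence (if $\nu>1$) exists exactly when $q|1-\nu|\ge r$.

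Let $m_\xi\delta_\gamma=e^{i\xi(\gamma)}\delta_\gamma$, and let $\alpha_\xi=\Ad m_\xi$, so that $\alpha_\xi(u_\gamma)=e^{-i\xi(\gamma)}u_\gamma$. The operator $W_\xi$ preserves $\Hs$, and $\D_{W_\xi g}=W_\xi\D_gm_\xi^*$. So $W_\xi$ extends to a bijection of $\E$ with $(W_\xi x)^*(W_\xi x')=\alpha_\xi(x^*x')$. It is strongly continuous in $\xi$ by Lemma \ref{lem:bessel}(i), because $W_\xi\pi(\varphi)h=\pi(e^{i\xi}\varphi)W_\xi h$.

Let $\rho$ be an irreducible representation of $A$ of dimension $n$, and put $a=n\nu$. The group $L=\{\ell\in V:\rho\circ\alpha_\ell\cong\rho\}$ is a lattice, by Lemma \ref{lem:exp}(ii) and by taking determinants. For $\ell\in L$, write $\rho\circ\alpha_\ell=w_\ell\rho(\cdot)w_\ell^*$. The two surjections $x\mapsto\rho(x)$ and $x\mapsto\rho(W_\ell x)w_\ell$ from $\E$ to $M_{a,n}(\C)$ give the same inner products. Thus $\rho(W_\ell x)=v_\ell\rho(x)w_\ell^*$ for some $v_\ell\in U(a)$. It follows that we are in the setting of Proposition \ref{prop:torus}, and that
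\[
F_x(\xi)=\rho(W_\xi x),\qquad x\in\E,
\]
satisfies \eqref{eq:quasi}. The rank of $F_x(\xi)$ equals that of $(\rho\circ\alpha_\xi)(x)$.

If $g\in\Hs$ generates a frame or a Riesz sequence, then $F_{x_g}$ has maximal rank everywhere. Taking $n=q$, Proposition \ref{prop:torus} gives $q|1-\nu|\ge r$.

Conversely, assume $q|1-\nu|\ge r$, and let $N$ be as in $(*)$. Apply Lemma \ref{lem:exp}(ii) to the subgroups $\Gamma'$ of Lemma \ref{lem:families}. It shows that the irreducible representations of dimension less than $N$ form finitely many orbits $\{\rho_j\circ\alpha_\xi:\xi\in V\}$. For each orbit, Proposition \ref{prop:torus} provides a function $F_j$ of maximal rank that satisfies the corresponding condition \eqref{eq:quasi}.

By the Stone--Weierstrass theorem, $A$ maps onto the direct sum, over these orbits, of the algebras $\{f\in C(V,M_n):f(\xi+\ell)=w_\ell f(\xi)w_\ell^*\}$. The image of $\E$ is a module over this direct sum and takes all values at each point. By a partition of unity, some $x\in\E$ therefore approximates all the $F_j$ uniformly. This $x$ has maximal rank in every irreducible representation of dimension less than $N$, and $(*)$ completes the proof.
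\end{proof}

\section{Examples}\label{sec:examples}

Let $w$ denote the Weyl representation of $\R^2$ on $L^2(\R)$. It has cocycle $e^{\pi i\det(v,v')}$ and formal dimension $1$.

\begin{example}[Gabor systems]\label{ex:gabor}
For $G=\R^{2d}$ and $\pi=w^{\otimes d}$ we have $r=d$. For a rational lattice, Theorem \ref{thm:exp}(i) becomes the known criterion $\vol(G/\Gamma)\le1-d/q$, see \cite{CP,LMPZ}.

To see the role of torsion, extend $w$ trivially to $G=\T\times\R^2$, and let $\Gamma=\{\pm1\}\times(\Z\times\sqrt2\,\Z)$. Then $q=\infty$ and $\nu=1/\sqrt2<1$. There is no frame, because $\Z\times\sqrt2\,\Z$ has covolume greater than $1$.
\end{example}

\begin{example}[A solvable group of exponential growth]\label{ex:sol}
Let $M=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$, $G_0=\R^2\rtimes_{M^t}\R$ and $\Gamma_0=\Z^2\rtimes\Z$. Let $\mu(t)$ be a one-parameter group of metaplectic operators implementing $M^t$, and put $\pi_0(v,t)=w(v)\mu(t)$. As $M\equiv1\bmod2$, the cocycle of $\pi_0$ on $\Gamma_0$ is the coboundary of $(v,t)\mapsto(-1)^{v_1v_2}$. For $\beta>0$, define a projective discrete series representation of $G=G_0^4$ by
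\[
\pi\big((v^{(j)},t_j)_{j=1}^4\big)=\bigotimes_{j=1}^4\pi_0(v^{(j)},t_j)\otimes w(t_1,t_2)\otimes w(t_3,\beta t_4).
\]
For $\Gamma=\Gamma_0^4$ we have $\nu=\beta$. The orthogonal complement of $[\fr g,\fr g]$ consists of the four $t$-directions, so $r=2$. All nontrivial conjugacy classes of $\Gamma$ are infinite, so Kleppner's condition holds for every $\beta$.

For $\beta=1/2$ we have $q=2$, and there is no smooth frame. For $\beta=2$ we have $q=1$, and there is no smooth Riesz sequence. Thus both parts of Theorem \ref{thm:BEV} fail for solvable groups.

For irrational $\beta$ we have $q=\infty$. So smooth frames exist if $\beta<1$, and smooth Riesz sequences exist if $\beta>1$. Here $C_r^*(\Gamma,\sigma)$ is a twisted crossed product of $C(\T^8)$ by $\Z^4$. A quadruple of nonzero points of $\T^2$ that are homoclinic to $0$ has a free, locally closed orbit. This orbit gives a subquotient isomorphic to the compact operators, so the algebra is not $\mathcal Z$-stable.
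\end{example}

\begin{thebibliography}{99}

\bibitem{Anh} N.~H. Anh, Classification of connected unimodular Lie groups with discrete series, \emph{Ann. Inst. Fourier} 30 (1980), 159--192.

\bibitem{At} M.~F. Atiyah, Elliptic operators, discrete groups and von Neumann algebras, \emph{Ast\'erisque} 32--33 (1976), 43--72.

\bibitem{BEV} E.~B\'edos, U.~Enstad, J.~T. van Velthoven, Smooth lattice orbits of nilpotent groups and strict comparison of projections, \emph{J. Funct. Anal.} 283 (2022), no.~6.

\bibitem{Bek} B.~Bekka, Square integrable representations, von Neumann algebras and an application to Gabor analysis, \emph{J. Fourier Anal. Appl.} 10 (2004), 325--349.

\bibitem{BQ} Y.~Benoist, J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{Ber} G.~M. Bergman, The logarithmic limit-set of an algebraic variety, \emph{Trans. Amer. Math. Soc.} 157 (1971), 459--469.

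\bibitem{Bernat} P.~Bernat et al., \emph{Repr\'esentations des groupes de Lie r\'esolubles}, Dunod, 1972.

\bibitem{BM} E.~Bierstone, P.~D. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} 128 (1997), 207--302.

\bibitem{CKP} A.~Caragea, M.~N. Kolountzakis, G.~Pfander, Tilings, packings, and the existence of Schwartz-class Gabor windows, arXiv:2608.06679.

\bibitem{CP} A.~Caragea, G.~Pfander, Schwartz-class Gabor windows and the Balian--Low classification, arXiv:2609.06255.

\bibitem{CEN} J.~Chabert, S.~Echterhoff, R.~Nest, The Connes--Kasparov conjecture for almost connected groups and for linear $p$-adic groups, \emph{Publ. Math. IH\'ES} 97 (2003), 239--278.

\bibitem{CM} A.~Connes, H.~Moscovici, The $L^2$-index theorem for homogeneous spaces of Lie groups, \emph{Ann. of Math.} 115 (1982), 291--330.

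\bibitem{DLT} J.~de Dios Pont, L.~Liehr, M.~A. Taylor, On the existence problem of regular Gabor frames, arXiv:2606.26052.

\bibitem{Dix} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{DM} J.~Dixmier, P.~Malliavin, Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables, \emph{Bull. Sci. Math.} 102 (1978), 305--330.

\bibitem{EW} C.~Eckhardt, J.~Wu, Nuclear dimension and virtually polycyclic groups, arXiv:2408.07223.

\bibitem{ETV} U.~Enstad, H.~Thiel, E.~Vilalta, Criteria for the existence of Schwartz Gabor frames over rational lattices, arXiv:2408.03423.

\bibitem{EvV} U.~Enstad, J.~T. van Velthoven, A Balian--Low theorem for nilpotent Lie groups, arXiv:2610.03200.

\bibitem{EV} U.~Enstad, E.~Vilalta, $\mathcal Z$-stability of twisted group $C^*$-algebras of nilpotent groups, arXiv:2503.18088.

\bibitem{FHMS} F.~Flores, B.~Hayes, A.~Manzoor, C.~Schafhauser, Selflessness with respect to a family of traces, arXiv:2612.40162.

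\bibitem{Gr} P.~Green, Square-integrable representations and the dual topology, \emph{J. Funct. Anal.} 35 (1980), 279--294.

\bibitem{JL} M.~S. Jakobsen, F.~Luef, Duality of Gabor frames and Heisenberg modules, \emph{J. Noncommut. Geom.} 14 (2020), 1445--1500.

\bibitem{LMPZ} R.~Liu, X.~Ma, J.~Pan, Y.~Zheng, Multiwindow Gabor frames on rational lattices and vector bundle embeddings, arXiv:2612.22392.

\bibitem{Oz} N.~Ozawa, Proximality and selflessness for group $C^*$-algebras, arXiv:2508.07938.

\bibitem{Pu1} L.~Puk\'anszky, Unitary representations of solvable Lie groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 4 (1971), 457--608.

\bibitem{Pu2} L.~Puk\'anszky, The primitive ideal space of solvable Lie groups, \emph{Invent. Math.} 22 (1973), 75--118.

\bibitem{Rag} M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{RTV} S.~Raum, H.~Thiel, E.~Vilalta, Strict comparison for twisted group $C^*$-algebras, arXiv:2505.18569.

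\bibitem{Rob} L.~Robert, Nuclear dimension and $n$-comparison, \emph{M\"unster J. Math.} 4 (2011), 65--71.

\bibitem{RT} L.~Robert, A.~Tikuisis, Nuclear dimension and $\mathcal Z$-stability of non-simple $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} 369 (2017), 4631--4670.

\bibitem{RvV} J.~L. Romero, J.~T. van Velthoven, The density theorem for discrete series representations restricted to lattices, \emph{Expo. Math.} 40 (2022), 265--301.

\bibitem{Ror} M.~R{\o}rdam, The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras, \emph{Internat. J. Math.} 15 (2004), 1065--1084.

\bibitem{WZ} W.~Winter, J.~Zacharias, The nuclear dimension of $C^*$-algebras, \emph{Adv. Math.} 224 (2010), 461--498.

\end{thebibliography}

\end{document}
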